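# THE DIRICHLET PROBLEM FOR HYPERBOLIC POLYNOMIALS WITHOUT MEASURE THEORY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Harvey and Lawson showed that a Gårding polynomial on the symmetric matrices, together with a symmetric monotone set of eigenvalues, determines a degenerate elliptic equation whose Dirichlet problem is uniquely solvable on suitably convex domains. This paper gives a short proof of their theorem, starting from the definitions. The real analytic, increasing arrangement of the eigenvalues comes from Schwarz reflection and one count of zeros. The comparison principle, previously obtained from Alexandrov's theorem and the Jensen–Slodkowski lemma, comes from one application of Hopf's barrier.

**TABLE OF CONTENTS**

1. Introduction.
2. The Eigenvalues Along a Line.
3. Subequations Determined by Eigenvalues.
4. Comparison.
5. The Dirichlet Problem.

## 1. Introduction

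Let $p$ be a real homogeneous polynomial of degree $m$ on a finite dimensional real vector space $V$. It is **$a$-hyperbolic** if $p(a)>0$ and, for every $x\in V$,
$$p(sa+x)=p(a)\prod_{k=1}^m\bigl(s+\lambda_k(x)\bigr)\quad\text{with all }\lambda_k(x)\text{ real}.\tag{1.1}$$
The vector $\lambda(x)\in\mathbf R^m$ of **$a$-eigenvalues** is defined, and is continuous, modulo permutations. With $e=(1,\dots,1)$ it satisfies
$$\lambda(tx+sa)=t\lambda(x)+se\qquad(s,t\in\mathbf R).\tag{1.2}$$
The **Gårding cone** $\Gamma$ is the open set where all $\lambda_k>0$. Its closure is $\lambda^{-1}(\mathbf R^m_+)$, where $\mathbf R_+=[0,\infty)$.

Now let $V=\mathrm{Sym}^2(\mathbf R^n)$ and $\mathcal P=\{A\ge0\}$. A **subequation** is a closed set $F$ with $\emptyset\ne F\ne V$ and $F+\mathcal P\subset F$. Its **dual** and its **asymptotic cone** are
$$\widetilde F=\{A:-A\notin\operatorname{Int}F\},\qquad \overrightarrow F=\text{closure of }\{A:tA\in F\text{ for all large }t\}.$$
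The same notation is used for subsets of $\mathbf R^m$. Since $F+\operatorname{Int}\mathcal P$ and $\operatorname{Int}F+\mathcal P$ lie in $\operatorname{Int}F$, the dual is again a subequation.

For a real-valued upper semicontinuous (u.s.c.) function $u$ on an open set, the set of **upper Hessians** is
$$H(u)=\{D^2\psi(x):\ \psi\text{ is }C^2\text{ near a point }x\text{ at which }u-\psi\text{ has a local maximum}\}.$$
The function $u$ is **$F$-subharmonic** if $H(u)\subset F$. It is **$F$-harmonic** if, in addition, $-u$ is $\widetilde F$-subharmonic.

Finally, let $\Omega$ be given locally as $\{\rho<0\}$, with $\rho\in C^2$ and $\nabla\rho\neq0$. Its boundary is **strictly $\overrightarrow F$-convex** if, at each $x\in\partial\Omega$, the form $D^2\rho(x)$ agrees on $T_x\partial\Omega$ with an element of $\operatorname{Int}\overrightarrow F$.

Our aim is the following result of Harvey and Lawson [HL₁, Theorems 5.19 and 5.20].

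**THEOREM 1.1.** *Let $p$ be $a$-hyperbolic of degree $m$ on $\mathrm{Sym}^2(\mathbf R^n)$, with $\mathcal P\subset\overline\Gamma$. Let $E\subset\mathbf R^m$ be closed and symmetric under permutations, with $\emptyset\neq E\neq\mathbf R^m$ and $E+\mathbf R^m_+\subset E$. Set $F=F_E\equiv\lambda^{-1}(E)$.*

*(a) $F$ is a subequation, with $\widetilde F=F_{\widetilde E}$ and $\overrightarrow F=F_{\overrightarrow E}$. If $E$ is convex, so is $F$.*

*(b) Let $\Omega\subset\mathbf R^n$ be a bounded domain whose boundary is $C^2$, strictly $\overrightarrow F$-convex and strictly $\overrightarrow{\widetilde F}$-convex. Then each $\varphi\in C(\partial\Omega)$ has exactly one extension in $C(\overline\Omega)$ which is $F$-harmonic on $\Omega$.*

Along the way we reprove the central algebraic result of [HL₁], its Theorem 2.9, as Theorem 2.1 below. Theorem 5.19 of [HL₁] also has a clause on uniform ellipticity. That clause needs a non-degeneracy hypothesis, and Proposition 3.1 gives its sharp form.

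**Historical Note.** In [HL₁], part (a) rests on the local uniformization of algebraic curves. Part (b) is deduced from the general existence and uniqueness theorem of [HL₂], whose hard step is comparison.

The proofs of comparison in [HL₂], [HL₃] and [HL₄] use two results of measure theory, either directly or through the Theorem on Sums [CI], [CIL]. One is Alexandrov's theorem that convex functions are twice differentiable almost everywhere. The other is the lemma of Jensen [J] and Slodkowski [S] that certain contact sets have positive measure. See [HL₅] and [PaR] for accounts of this machinery. Armstrong and Smart [AS] avoided it for the infinity Laplacian, by a method special to that operator.

The main simplification here is to remove both results. The idea is as follows. If a quadratic form touches $u(x)+v(y)$ from above, then so does its block diagonal part. An off-diagonal block therefore leaves a gap between the function and the form. Hopf's barrier turns this gap into a new upper Hessian, smaller with respect to a fixed elliptic operator. Hence a nearly minimal upper Hessian is nearly block diagonal, which is all that comparison requires. We know of no earlier use of this argument.

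Beyond calculus and elementary algebra, topology and convexity, the paper uses only first-course complex analysis. Borrowed ideas are credited where they occur.

## 2. The Eigenvalues Along a Line

In this section $p$ is $a$-hyperbolic of degree $m$ on an arbitrary $V$. The first assertion below is due to Gårding [G], and the rest to Harvey and Lawson.

**THEOREM 2.1.** *Let $b\in\Gamma$. Then $p$ is $b$-hyperbolic, with the same Gårding cone. For each $x\in V$, the $a$-eigenvalues of $x+tb$ can be arranged as real analytic bijections $\ell_k:\mathbf R\to\mathbf R$ with $\ell_k'>0$. Their inverses $\tau_k$ are real analytic, and the $b$-eigenvalues of $x-sa$ are $-\tau_1(s),\dots,-\tau_m(s)$.*

### Reflection and Counting

Two lemmas are needed. The first is the polynomial case of a theorem of Rellich [R], usually proved by Puiseux series or by inductive splitting (see [PR, §2]). We use instead the classical reflection principle [A, Ch. 4, §6.5], and claim no priority for doing so. It states that a holomorphic function on $\{0<\operatorname{Im}t<\epsilon\}$, whose imaginary part tends to $0$ at each real point, extends holomorphically to $\{|\operatorname{Im}t|<\epsilon\}$.

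**Lemma 2.2.** *Let $f(s,t)$ be a polynomial, monic in $s$, whose roots $s$ are all real when $t$ is real. Then $f(s,t)=\prod_k(s-\ell_k(t))$ with real analytic $\ell_k:\mathbf R\to\mathbf R$.*

**Proof.** By factoring, we may assume that $f$ is irreducible. Its discriminant in $s$ is then a non-zero polynomial in $t$, so the roots are simple on some strip $\{0<\operatorname{Im}t<\epsilon\}$. The strip is simply connected, so there the roots are holomorphic functions $\ell_k$. By continuity of roots, $\operatorname{Im}\ell_k$ tends to $0$ at each real point. Now reflect. ∎

**Lemma 2.3.** *Let $f_1,\dots,f_d$ be real analytic on $\mathbf R$, each negative near $-\infty$ and positive near $+\infty$. If $f_1\cdots f_d$ is a polynomial of degree at most $d$, then each $f_k$ has exactly one zero, and $f_k'>0$ there.*

**Proof.** Each factor has a zero, and the product has at most $d$ zeros counted with multiplicity. So each factor has just one zero, which is simple. The signs at $\pm\infty$ give the sign of the derivative. ∎

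For any $x,b\in V$, apply Lemma 2.2 to $p(sa-x-tb)/p(a)$. This gives a real analytic arrangement $\ell(t)=(\ell_1(t),\dots,\ell_m(t))$ of $\lambda(x+tb)$. Modulo permutations,
$$\ell(t)/t=\lambda(b+x/t)\longrightarrow\lambda(b)\qquad\text{as }t\to\pm\infty.\tag{2.1}$$

**Proof of Theorem 2.1.** Since $b\in\Gamma$, (2.1) shows that $\ell_k(t)\to\pm\infty$ as $t\to\pm\infty$. For each real $s$, Lemma 2.3 therefore applies to
$$p(x+tb-sa)=p(a)\prod_{k=1}^m(\ell_k(t)-s).$$
Thus $\ell_k$ takes each value $s$ at exactly one point $\tau_k(s)$, with positive derivative. In particular $\tau_k$ is real analytic. The leading coefficient in $t$ is $p(b)=p(a)\prod\lambda_k(b)>0$, so
$$p(x+tb-sa)=p(b)\prod_{k=1}^m(t-\tau_k(s)).$$
This proves $b$-hyperbolicity and identifies the $b$-eigenvalues. The two cones agree because $\ell_k(0)>0$ if and only if $-\tau_k(0)>0$. ∎

### Arbitrary Directions

The next result is needed only for convexity and uniform ellipticity. It is a form of Lidskii's inequality; for hyperbolic polynomials see Gurvits [Gu] and Serre [Se]. The product over permutations is the device of [BGLS], where the convexity of $F_E$ originates.

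**Proposition 2.4.** *For $x,b\in V$, let $\ell(t)$ be as above, and let $K(b)$ be the convex hull of the permutations of $\lambda(b)$. Then $\ell(1)-\ell(0)\in K(b)$.*

**Proof.** Fix $w\in\mathbf R^m$, $c>\max_{K(b)}\langle w,\cdot\rangle$ and $s\in\mathbf R$. For each permutation $\sigma$ set
$$f_\sigma(t)=ct-s-\langle w,\sigma\ell(t)\rangle.$$
By (2.1), $f_\sigma(t)\to\pm\infty$ as $t\to\pm\infty$. The product of the $f_\sigma$ is a polynomial of degree at most $m!$ in $(t,\ell)$, symmetric in $\ell$. By (1.1), the $j$th elementary symmetric function of $\ell(t)$ is a polynomial of degree at most $j$ in $t$. So the product is a polynomial of degree at most $m!$ in $t$, and Lemma 2.3 applies.

Any given $t$ is a zero of $f_{\rm id}$ for a suitable $s$. Hence $\langle w,\ell'(t)\rangle<c$ for all $t$, and so $\langle w,\ell(1)-\ell(0)\rangle<c$. Thus no hyperplane strictly separates $\ell(1)-\ell(0)$ from $K(b)$. ∎

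## 3. Subequations Determined by Eigenvalues

**Proof of Theorem 1.1(a).** Let $S\subset\mathbf R^m$ be any symmetric set with $S+\mathbf R^m_+\subset S$. Theorem 2.1 gives $F_S+\Gamma\subset F_S$. Since $F_E$ is closed and $\mathcal P\subset\overline\Gamma$, we get $F_E+\mathcal P\subset F_E$. For large $t$ we have $te\in E$ and $-te\notin E$, so $ta\in F_E$ and $-ta\notin F_E$. Hence $F_E$ is a subequation.

Because $\Gamma$ is an open cone containing $a$,
$$A\in\operatorname{Int}F_S\iff A-\epsilon a\in F_S\text{ for some }\epsilon>0,$$
$$A\in\overline{F_S}\iff A+\epsilon a\in F_S\text{ for all }\epsilon>0.$$
The same criteria hold for $S$, with $e$ in place of $a$. By (1.2), $\operatorname{Int}F_S=F_{\operatorname{Int}S}$ and $\overline{F_S}=F_{\overline S}$. The choice $S=E$ gives $\widetilde F=F_{\widetilde E}$. The choice $S=\{\nu:t\nu\in E\text{ for all large }t\}$ gives $\overrightarrow F=F_{\overrightarrow E}$.

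Finally, let $E$ be convex, $A,B\in F_E$ and $0\le\theta\le1$. By Proposition 2.4,
$$\lambda((1-\theta)A+\theta B)\in(1-\theta)E+\theta K(B)\subset E.\qquad∎$$

### Uniform Ellipticity

For $\delta>0$ put
$$\mathcal P_\delta=\{A:A+\delta(\operatorname{tr}A)I\ge0\},\qquad M_\delta=\{\nu\in\mathbf R^m:\nu+\delta\langle\nu,e\rangle e\in\mathbf R^m_+\}.$$
As in [HL₁], $F$ is **uniformly elliptic** if $F+\mathcal P_\delta\subset F$ for some $\delta$, and $E$ is uniformly elliptic if $E+M_\delta\subset E$ for some $\delta$.

**Proposition 3.1.** *In Theorem 1.1, suppose that $E$ is uniformly elliptic. Then $F_E$ is uniformly elliptic if and only if $\lambda(P)\neq0$ for every non-zero $P\in\mathcal P$.*

**Proof.** Let $E+M_\delta\subset E$. Since $M_\delta$ is convex and symmetric, Proposition 2.4 gives $F_E+F_{M_\delta}\subset F_E$. Under the stated condition, $\lambda$ maps the compact set $\Sigma=\{P\ge0:\operatorname{tr}P=1\}$ into $\operatorname{Int}M_\delta$. So for small $\gamma>0$ the cone $F_{M_\delta}$ contains $\Sigma-\frac{\gamma}{1+n\gamma}I$. The non-negative multiples of this set make up $\mathcal P_\gamma$.

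Conversely, suppose that $\lambda(P)=0$ with $0\ne P\ge0$. Then $F_E+\mathbf RP\subset F_E$ by Proposition 2.4, while $\mathcal P_\gamma+\mathbf RP=V$ for every $\gamma>0$. Uniform ellipticity would force $F_E=V$. ∎

**Remark 3.2.** The condition on $P$ is omitted in [HL₁, Theorem 5.19(b)]. It fails, for example, when $p(A)=A_{11}$ and $n\geq2$. It plays no role in the Dirichlet problem.

## 4. Comparison

From now on $F$ is any subequation and $\Omega\subset\mathbf R^n$ is bounded and open.

**THEOREM 4.1.** *Let $u,v$ be bounded and u.s.c. on $\overline\Omega$. Suppose that, on $\Omega$, $u$ is $F$-subharmonic and $v$ is $\widetilde F$-subharmonic. If $u+v\le0$ on $\partial\Omega$, then $u+v\le0$ on $\overline\Omega$.*

### Splitting an Upper Hessian

The next lemma is the part of the Crandall–Ishii Theorem on Sums [CI] that we need. Its proof replaces the measure theory. The Gaussian in Step 2 is the barrier from Hopf's strong maximum principle [H].

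**Lemma 4.2.** *Let $u,v$ be real-valued and u.s.c. on an open set $X\subset\mathbf R^n$, and suppose that the trace is bounded below on $H(u)$ and on $H(v)$. Put $w(x,y)=u(x)+v(y)$. Given $Q_0\in H(w)$ and $\epsilon>0$, there exist $A\in H(u)$ and $B\in H(v)$ with*
$$\begin{pmatrix}A&0\\0&B\end{pmatrix}\le Q_0+\epsilon I.$$

**Proof.** Write each $Q\in H(w)$ as $\operatorname{diag}(A,B)+R$, where $R$ consists of the off-diagonal blocks. Freezing one variable shows that $A\in H(u)$ and $B\in H(v)$. Hence we can fix $\eta>0$ so small that $\eta\operatorname{tr}(Q-Q_0)\ge-\epsilon/2$ for all $Q\in H(w)$. Define
$$N(S)=\max_{|z|=1}\langle Sz,z\rangle+\eta\operatorname{tr}S,\qquad \mu=\inf_{Q\in H(w)}N(Q-Q_0).$$
The function $N$ is sublinear. The trace bound makes $\mu$ finite, and the choice $Q=Q_0$ shows that $\mu\le0$. We claim that there is a constant $c>0$ such that, in the operator norm,
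$$c\,\|R\|\le N(Q-Q_0)-\mu\qquad\text{for all }Q\in H(w).\tag{4.1}$$
This suffices. Along a minimizing sequence we then have $R\to0$ and $Q-Q_0\le(\epsilon/2+o(1))I$, so eventually $Q-R\le Q_0+\epsilon I$.

To prove (4.1), fix $Q\in H(w)$ with $\kappa=\|R\|>0$, and fix $\delta>0$.

*Step 1: the gap.* Translating, subtracting affine functions from $u$ and $v$, and replacing $w(z)$ by $r^{-2}w(rz)$ do not change $H(w)$. By Taylor's formula we may therefore assume that $w(0)=0$ and that
$$g(z)\equiv w(z)-\tfrac12\langle(Q+\delta I)z,z\rangle\le0\qquad\text{for }|z|\le3.$$
Since $w$ is a sum, at each point $z=(x,y)$ of this ball we also have
$$g(z)=g(x,0)+g(0,y)-\tfrac12\langle Rz,z\rangle\le-\tfrac12\langle Rz,z\rangle.$$
The reflection $(x,y)\mapsto(x,-y)$ conjugates $R$ to $-R$, so $R\zeta=\kappa\zeta$ for some unit vector $\zeta$. If $|z-\zeta|\le\frac14$, then $\langle Rz,z\rangle\ge\kappa(1-\frac12-\frac1{16})$. Consequently
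$$g(z)\le-\kappa/5\qquad\text{for }|z-\zeta|\le\tfrac14.$$

*Step 2: the barrier.* Set $\alpha=32(n+1/\eta)$ and $h(z)=\exp(-\alpha|z-\zeta|^2/2)$. Let $z_1$ maximize $g+\frac\kappa5h$ over $|z|\le3$. At the origin this function has the positive value $\frac\kappa5\exp(-\alpha/2)$. It is smaller than that where $|z-\zeta|>1$, and it is at most $0$ where $|z-\zeta|\le\frac14$. So $\frac14<|z_1-\zeta|\le1$. In particular $z_1$ is an interior point, and
$$Q+\delta I-\tfrac\kappa5D^2h(z_1)\in H(w).$$
Now $-D^2h=\alpha h\,\bigl(I-\alpha(z-\zeta)(z-\zeta)^{T}\bigr)$, so
$$N(-D^2h(z_1))\le\alpha h(z_1)\Bigl(1+2n\eta-\frac{\eta\alpha}{16}\Bigr)=-\alpha h(z_1)\le-\alpha\exp(-\alpha/2).$$
Put $c=\frac\alpha5\exp(-\alpha/2)$, which depends only on $n$ and $\eta$. The definition of $\mu$ and the sublinearity of $N$ give
$$\mu\le N(Q-Q_0)+\delta N(I)-c\kappa.$$
Letting $\delta\to0$ proves (4.1). ∎

### Doubling the Variables

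What remains is the standard reduction by sup-convolution [JLS], [CIL].

**Proof of Theorem 4.1.** Suppose that $u+v>0$ somewhere. Add $\epsilon(|x|^2-\max_{\xi\in\overline\Omega}|\xi|^2)$ to $u$, with $\epsilon>0$ small. We still have $u+v\le0$ on $\partial\Omega$ and $M\equiv\max(u+v)>0$, and now $H(u|_\Omega)\subset F+2\epsilon I$.

For $x\in\overline\Omega$ define the continuous function
$$u_k(x)=\max_{\xi\in\overline\Omega}\bigl(u(\xi)-k|x-\xi|^2\bigr)\ge u(x),\tag{4.2}$$
and define $v_k$ in the same way. Since $u$ and $v$ are bounded, every maximizer $\xi$ lies within $Ck^{-1/2}$ of $x$, for a fixed constant $C$.

Let $(x_k,y_k)$ maximize $u_k(x)+v_k(y)-k|x-y|^2$ on $\overline\Omega\times\overline\Omega$. The maximum is at least $M$. Hence $|x_k-y_k|\to0$, and maximizers $\xi_k,\xi_k'$ for $u_k(x_k),v_k(y_k)$ satisfy $u(\xi_k)+v(\xi_k')\ge M$. Along a subsequence these four points have a common limit. There $u+v\ge M$ by semicontinuity, so the limit lies in $\Omega$. Choose an open ball $X\subset\subset\Omega$ about it. Fix $k$ so large that $x_k,y_k\in X$ and that, at each point of $X$, all maximizers for $u_k$ and $v_k$ lie in $\Omega$.

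Suppose that $u_k-\psi$ has a local maximum at $x\in X$, and let $\xi$ be a maximizer in (4.2). For small $y$, both
$$u(\xi+y)-k|x-\xi|^2\qquad\text{and}\qquad u(\xi)-k|x+y-\xi|^2$$
are at most $u_k(x+y)$, with equality at $y=0$. The first shows that $D^2\psi(x)\in F+2\epsilon I$, and the second that $D^2\psi(x)\ge-2kI$. Likewise, the upper Hessians of $v_k$ on $X$ lie in $\widetilde F$ and are at least $-2kI$.

Apply Lemma 4.2 to $u_k,v_k$ on $X$, with $Q_0=D^2(k|x-y|^2)$. It gives $A\in F+2\epsilon I$ and $B\in\widetilde F$ with $\operatorname{diag}(A,B)\le Q_0+\frac\epsilon2I$. Since $Q_0$ vanishes on the vectors $(y,y)$, we get $A+B\le\epsilon I$. Thus $-B\in F+\epsilon I+\mathcal P\subset\operatorname{Int}F$, contradicting $B\in\widetilde F$. ∎

## 5. The Dirichlet Problem

Existence follows by Perron's method in Ishii's form [I]; compare [HL₃]. Let $\mathcal S(F,\varphi)$ be the family of bounded u.s.c. functions on $\overline\Omega$ which are $F$-subharmonic on $\Omega$ and at most $\varphi$ on $\partial\Omega$.

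A quadratic polynomial $q$ with $D^2q\in F$ is $F$-subharmonic, because $F+\mathcal P\subset F$. Also $H(\max\{u,q\})\subset H(u)\cup H(q)$. Suppose that $u\in\mathcal S(F,\varphi)$, that $D$ is an open ball, and that $q\le u$ at the points of $\overline\Omega$ near $\partial D$. Then replacing $u$ by $\max\{u,q\}$ in $D$ gives another u.s.c. $F$-subharmonic function. We call this *raising $u$ by $q$ in $D$*.

### Barriers

**Lemma 5.1.** *Let $\partial\Omega$ be strictly $\overrightarrow F$-convex. For $x_0\in\partial\Omega$ and $\delta>0$ there is a continuous $\beta\in\mathcal S(F,\varphi)$ with $\beta(x_0)\ge\varphi(x_0)-\delta$.*

**Proof.** Take $x_0=0$, and let $B\in\operatorname{Int}\overrightarrow F$ agree with $D^2\rho(0)$ on $T_0\partial\Omega$. The open set $\{A<B\}$ meets $\overrightarrow F$, so it contains a matrix $A$ with $tA\in F$ for all large $t$. Put
$$q(x)=\langle\nabla\rho(0),x\rangle+\tfrac12\langle Ax,x\rangle.$$

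We claim that $q<0$ on $\overline\Omega\setminus\{0\}$ near $0$. Otherwise there are non-zero $x_j\to0$ with $q(x_j)\ge0\ge\rho(x_j)$. Any limit $\tau$ of $x_j/|x_j|$ is then tangent to $\partial\Omega$. Dividing $q(x_j)-\rho(x_j)\ge0$ by $|x_j|^2$ gives $\langle(A-B)\tau,\tau\rangle\ge0$, which is false.

Choose a ball $D$ about $0$ so small that the claim holds on $\overline D$ and $\varphi\ge\varphi(0)-\delta$ on $D\cap\partial\Omega$. Choose a quadratic $q_0$ with Hessian in $F$, and subtract a constant so that $q_0\le\varphi$ on $\partial\Omega$. For large $t$ we have $\varphi(0)-\delta+tq<q_0$ on $\overline\Omega\cap\partial D$. Raising $q_0$ by $\varphi(0)-\delta+tq$ in $D$ gives $\beta$. ∎

### Existence and Uniqueness

**Proof of Theorem 1.1(b).** If $u_1$ and $u_2$ are solutions, Theorem 4.1 gives $u_1-u_2\le0$ and $u_2-u_1\le0$. This proves uniqueness.

For existence, let $U$ be the pointwise supremum of $\mathcal S=\mathcal S(F,\varphi)$. Let $U^*$ and $U_*$ be its upper and lower semicontinuous envelopes on $\overline\Omega$.

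*Step 1: $U$ is bounded, and $U_*=U^*=\varphi$ on $\partial\Omega$.* Given $x_0$ and $\delta$, Lemma 5.1 provides $\beta\in\mathcal S(F,\varphi)$ and $\widetilde\beta\in\mathcal S(\widetilde F,-\varphi)$. By Theorem 4.1, $\beta\le U\le-\widetilde\beta$. Both bounds are continuous, and at $x_0$ they are within $\delta$ of $\varphi(x_0)$.

*Step 2: $U=U^*\in\mathcal S$.* Suppose that $\psi$ is $C^2$ and $U^*\le\psi$ on a closed ball in $\Omega$, with equality at its center $x$. Choose $x_j\to x$ and $u_j\in\mathcal S$ with $u_j(x_j)\to U^*(x)$. Let $y_j$ maximize $u_j(y)-\psi(y)-|y-x|^4$ on the ball. Since $u_j\le\psi$ there,
$$-|y_j-x|^4\ge u_j(x_j)-\psi(x_j)-|x_j-x|^4\longrightarrow0.$$
So $y_j\to x$, and for large $j$ the Hessian of $\psi(y)+|y-x|^4$ at $y_j$ lies in $F$. As $F$ is closed, $D^2\psi(x)\in F$. Together with Step 1 this shows that $U^*\in\mathcal S$, and hence $U=U^*$.

*Step 3: $-U_*$ is $\widetilde F$-subharmonic.* If not, some $C^2$ function touches $U_*$ from below at a point $x\in\Omega$, with Hessian in $\operatorname{Int}F$ there. Subtract a small multiple of $|y-x|^2$ from its second-order Taylor polynomial. This gives $\delta,r>0$ and a quadratic $q$ with $D^2q\in F$, $q(x)=U_*(x)$, and
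$$q(y)+\delta|y-x|^2\le U(y)\qquad\text{on }B_{2r}(x)\subset\Omega.$$
Raising $U$ by $q+\delta r^2/2$ in $B_r(x)$ produces a member of $\mathcal S$. Hence $U\ge q+\delta r^2/2$ near $x$, contradicting $U_*(x)=q(x)$.

Theorem 4.1 now applies to $U$ and $-U_*$, and gives $U\le U_*$. Thus $U$ is continuous on $\overline\Omega$, is $F$-harmonic on $\Omega$, and equals $\varphi$ on $\partial\Omega$. ∎

## References

[A] L. V. Ahlfors, *Complex Analysis*, 3rd ed., McGraw-Hill, 1979.

[AS] S. N. Armstrong and C. K. Smart, *An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions*, arXiv:0906.3325.

[BGLS] H. Bauschke, O. Güler, A. Lewis and H. Sendov, *Hyperbolic polynomials and convex analysis*, Canad. J. Math. **53** (2001), 470–488.

[CI] M. G. Crandall and H. Ishii, *The maximum principle for semicontinuous functions*, Differential Integral Equations **3** (1990), 1001–1014.

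[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. **27** (1992), 1–67.

[G] L. Gårding, *An inequality for hyperbolic polynomials*, J. Math. Mech. **8** (1959), 957–965.

[Gu] L. Gurvits, *Combinatorics hidden in hyperbolic polynomials and related topics*, arXiv:math/0402088.

[HL₁] F. R. Harvey and H. B. Lawson, Jr., *Hyperbolic polynomials and the Dirichlet problem*, arXiv:0912.5220. The algebraic part appeared as *Gårding's theory of hyperbolic polynomials*, Comm. Pure Appl. Math. **66** (2013), 1102–1128.

[HL₂] ———, *Dirichlet duality and the nonlinear Dirichlet problem*, Comm. Pure Appl. Math. **62** (2009), 396–443.

[HL₃] ———, *Dirichlet duality and the nonlinear Dirichlet problem on Riemannian manifolds*, J. Differential Geom. **88** (2011), 395–482.

[HL₄] ———, *The AE theorem and addition theorems for quasi-convex functions*, arXiv:1309.1770.

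[HL₅] ———, *Notes on the differentiation of quasi-convex functions*, arXiv:1309.1772.

[H] E. Hopf, *Elementare Bemerkungen über die Lösungen partieller Differentialgleichungen zweiter Ordnung vom elliptischen Typus*, Sitzungsber. Preuss. Akad. Wiss. (1927), 147–152.

[I] H. Ishii, *Perron's method for Hamilton–Jacobi equations*, Duke Math. J. **55** (1987), 369–384.

[J] R. Jensen, *The maximum principle for viscosity solutions of fully nonlinear second order partial differential equations*, Arch. Rational Mech. Anal. **101** (1988), 1–27.

[JLS] R. Jensen, P.-L. Lions and P. E. Souganidis, *A uniqueness result for viscosity solutions of second order fully nonlinear partial differential equations*, Proc. Amer. Math. Soc. **102** (1988), 975–978.

[PR] A. Parusiński and A. Rainer, *Perturbation theory of polynomials and linear operators*, arXiv:2308.01299.

[PaR] K. R. Payne and D. F. Redaelli, *A primer on semiconvex functions in general potential theories*, arXiv:2303.14477.

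[R] F. Rellich, *Störungstheorie der Spektralzerlegung, I*, Math. Ann. **113** (1937), 600–619.

[Se] D. Serre, *Weyl and Lidskiĭ inequalities for general hyperbolic polynomials*, Chin. Ann. Math. Ser. B **30** (2009), 785–802.

[S] Z. Slodkowski, *The Bremermann–Dirichlet problem for $q$-plurisubharmonic functions*, Ann. Scuola Norm. Sup. Pisa (4) **11** (1984), 303–326.
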